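\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Raising Lyapunov exponents of Anosov diffeomorphisms\\ by subharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carrasco and Saghin showed that the top Lyapunov exponent of a conservative Anosov diffeomorphism of $\T^3$ can exceed that of its linear part. We give a short proof of their theorem. The perturbation is a shear built from a M\"obius transformation of the circle, and the exponent is estimated by one application of Herman's subharmonicity method. When the eigenvalues of the automorphism are positive, its square can replace the large iterate of the original construction. We also give a separate short proof of their second theorem, on derived from Anosov maps of $\T^4$ with larger metric entropy than their linear part.
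\end{abstract}

\section{Introduction}

A basic problem in smooth ergodic theory is to decide which values the invariants of a system can take once its topological type is fixed. Here the systems are diffeomorphisms $F$ of $\T^d=\R^d/2\pi\Z^d$ that are \emph{conservative}, meaning that they preserve the Haar probability $\mu$. The invariants are the Lyapunov exponents, and especially the top one,
\[
\chi^+(F,x)=\lim_{N\to\infty}\frac1N\log\norm{DF^N(x)}.
\]

\subsection{Flexibility in the homotopy class of an automorphism}

Starting from a hyperbolic automorphism with eigenvalues of distinct moduli, Bochi, Katok and Rodriguez Hertz \cite{BKRH22} realized a large set of Lyapunov spectra by conservative Anosov maps. Their deformations keep a dominated splitting into lines and never raise the top exponent. This led them to the following problem.

\smallskip
\noindent\textbf{Question:} \emph{Can a conservative Anosov diffeomorphism of $\T^3$ have a larger top exponent than its linear part?}
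\smallskip

Carrasco and Saghin \cite{CS22} proved that it can. Our main purpose is to give a simpler proof of their result.

\begin{theoremA}[\cite{CS22}]
Suppose that the hyperbolic automorphism $L$ of $\T^3$ has eigenvalues $\lambda_{su}>\lambda_{wu}>1>\lambda_s$. For some $n\geq1$ there is a conservative $C^\infty$ diffeomorphism $f$, isotopic to the identity, such that $f\circ L^n$ is Anosov and $\chi^+(f\circ L^n)>\log\lambda_{su}^n$.
\end{theoremA}

The proof gives two further facts. If $\lambda_s>0$, every $n\geq2$ works, and so does $n=1$ when $L$ has at least three fixed points (Remark \ref{rem.n}). For large $n$ the top exponent can be brought within a bounded distance of the entropy $\log(\lambda_{su}\lambda_{wu})^n$ (Remark \ref{rem.gain}). In \cite{CS22} the iterate is large, and the gain is limited to two thirds of the weak unstable exponent.

The second theorem of \cite{CS22} raises the metric entropy, at the price of leaving the Anosov class. We reprove it as well.

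\begin{theoremB}[\cite{CS22}]
Suppose that the automorphism $L$ of $\T^4$ has positive eigenvalues $\lambda_u>1>\lambda_{ws}>\lambda_{ms}>\lambda_{ss}$. For some $n\geq1$ there is a conservative $C^\infty$ diffeomorphism $f$, isotopic to the identity, with the following properties. The map $L^n\circ f$ is weakly partially hyperbolic, and at almost every point it has two positive exponents, one of them equal to $\log\lambda_u^n$. Hence $h_\mu(L^n\circ f)>h_\mu(L^n)$. When $\lambda_{ws}\lambda_{ms}>\lambda_{ss}$, the map can be taken strongly partially hyperbolic.
\end{theoremB}

Positivity of the eigenvalues is implicit in \cite{CS22}. If the inequalities hold for their moduli, apply the theorem to $L^2$.

\subsection{Ideas of the proofs}

The idea of breaking the domination with a shear comes from \cite{CS22}. There the exponent is estimated following \cite{BC14,Car20}. One builds a Markov partition along unstable leaves, controls the conditional measures on it, pushes forward Lipschitz vector fields, and counts their transitions between good and bad cones.

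Our proof of Theorem A uses none of these steps. We choose the shear so that the \emph{backward} orbit of a point extends holomorphically to the unit disc, as a function of one coordinate. The \emph{forward} derivative along this orbit has poles, but they are cancelled by a factor of modulus one on the circle. At the center of the disc the derivative is a constant matrix whose spectral radius exceeds that of the linear part. Subharmonicity turns this into a lower bound for the exponent.

The last step is Herman's method \cite{Her83}; see \cite[Appendix B]{Zha16} for its use over the doubling map. Torus diffeomorphisms made of Blaschke products were studied by Pujals and Shub \cite{PS08} and by Pujals and Roeder \cite{PR10}, who also restrict iterates to a coordinate disc. Conservative Anosov examples on $\T^2$ appear in \cite{SBJ17}. We are not aware of an earlier use of such maps for the question above.

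For Theorem B we keep the sine shear of \cite{CS22} and the slowly varying vector fields of \cite{BC14,CS22}. The Markov partition and the counting argument are replaced by the average of a logarithm over one period. For a general study of expansion on average, see \cite{COSY26}.

\subsection*{Organization of the article}
Section 2 lists the classical facts that we use. Section 3 treats a model map, and Section 4 deduces Theorem A from it. Section 5 proves Theorem B and is independent of Sections 3 and 4.

\section{Preliminaries}

\paragraph{Lyapunov exponents.} For a conservative diffeomorphism $F$ the exponents exist almost everywhere, and by the Furstenberg--Kesten theorem
\begin{equation}\label{eq.FK}
\int\chi^+(F,x)\,d\mu(x)=\lim_{N\to\infty}\frac1N\int\log\norm{DF^N}\,d\mu .
\end{equation}
If $F$ is $C^2$, then $h_\mu(F)$ is the integral of the sum of the positive exponents (Pesin's formula). If $F$ is also Anosov, then it is ergodic, so $\chi^+(F,\cdot)$ is almost everywhere a constant $\chi^+(F)$. See \cite{BP13}.

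\paragraph{Hyperbolicity.} We use the cone criterion in the form given by Lewowicz \cite{Lew80}: \emph{$F$ is Anosov if there is a continuous nondegenerate quadratic form $Q$ on the tangent bundle with $Q(DF\,\xi)>Q(\xi)$ for all $\xi\neq0$.}

We call $F$ \emph{weakly partially hyperbolic} if it has a continuous invariant splitting $E^{cs}\oplus E^u$ in which $E^u$ is uniformly expanded and dominates $E^{cs}$. It is \emph{strongly partially hyperbolic} if $F^{-1}$ has this property too.

\paragraph{Subharmonicity.} If $\Phi$ is a matrix valued function, holomorphic near the closed unit disc, then $\log\norm{\Phi}$ is subharmonic, and so
\begin{equation}\label{eq.sub}
\frac1{2\pi}\int_0^{2\pi}\log\norm{\Phi(e^{is})}\,ds\geq\log\norm{\Phi(0)}.
\end{equation}

\paragraph{Shears.} Let $m$ be an integer row vector, let $v\in\R^d$ satisfy $mv=0$, and let $\phi$ be smooth and $2\pi$-periodic. The \emph{shear} $y\mapsto y+\phi(my)v$ of $\T^d$ is the time-one map of the divergence free field $\phi(my)v$. It is therefore conservative and isotopic to the identity.

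\section{A lower bound for the top exponent}

Fix positive integers $p,q,t$ and a number $c\in(0,1)$. The M\"obius map
\[
b(z)=\frac{z-c}{1-cz}
\]
preserves the closed unit disc and its boundary. Write $b(e^{ix})=e^{i\beta(x)}$, where $\beta$ is real analytic and $\beta(x)-x$ is $2\pi$-periodic. For $z=e^{ix}$ we have
\begin{equation}\label{eq.beta}
\beta'(x)=\frac{zb'(z)}{b(z)}=\frac{1-c^2}{|z-c|^2}\in\Big(0,\frac{1+c}{1-c}\Big].
\end{equation}
The model is the conservative diffeomorphism of $\T^3$ given by
\[
G(x_0,x_1,x_2)=\big(x_1,\;x_2,\;x_0-px_1+h(x_2)\big),\qquad h(x)=(q+t)x-t\beta(x).
\]
Its derivative is $DG(x)=M(h'(x_2))$, where
\[
M(a)=\begin{pmatrix}0&1&0\\0&0&1\\1&-p&a\end{pmatrix}
\]
is the companion matrix of $X^3-aX^2+pX-1$. The linear part of $G$ is $M(q)$. The next estimate involves $M(q+t)$ instead, and this is the source of the gain.

\begin{proposition}\label{pro.herman}
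Assume that $p\geq q+t+1$, and let $\rho$ be the spectral radius of $M(q+t)$. Then $\int\chi^+(G,x)\,d\mu(x)\geq\log(c\rho)$.
\end{proposition}

\begin{proof}
Write the orbit of $x$ as $G^j(x)=(x_j,x_{j+1},x_{j+2})$, $j\in\Z$, and put $z_j=e^{ix_j}$. The relation $x_j=px_{j+1}-h(x_{j+2})+x_{j+3}$ becomes
\begin{equation}\label{eq.rec}
\frac{z_j}{z_{j+1}}=z_{j+1}^{\,p-q-t-1}\Big(\frac{z_{j+1}}{z_{j+2}}\Big)^{q+t}\,b(z_{j+2})^t\,z_{j+3},
\end{equation}
and all the powers on the right are nonnegative integers.

Fix $x_1,x_2$ and regard each $z_j$ as a function of $z_0$. Let $\mathcal B$ be the set of rational functions with no poles in the closed unit disc and with modulus one on the unit circle. It is closed under products and, by the maximum principle, under $u\mapsto b\circ u$. It contains the constants $z_1,z_2$ and the functions $z_0$ and $z_0/z_1$. By \eqref{eq.rec} and downward induction, it contains $z_j/z_{j+1}$ and $z_j=(z_j/z_{j+1})z_{j+1}$ for every $j\leq0$. The last identity also shows that each $z_j$, $j\leq0$, vanishes at $z_0=0$.

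Now define
\[
H(z)=b(z)M(q+t)-t\,zb'(z)\operatorname{diag}(0,0,1).
\]
This function is holomorphic near the closed disc, and $H(0)=-cM(q+t)$. By \eqref{eq.beta}, $H(e^{is})=e^{i\beta(s)}M(h'(s))$ for real $s$. The chain rule therefore gives
\[
\norm{DG^N(G^{-N-1}x)}=\norm{H(z_0)H(z_{-1})\cdots H(z_{1-N})}.
\]
The product on the right is holomorphic in $z_0$ near the closed disc, and equals $H(0)^N$ at the origin. By \eqref{eq.sub},
\[
\frac1{2\pi}\int_0^{2\pi}\log\norm{DG^N(G^{-N-1}x)}\,dx_0\geq\log\norm{H(0)^N}\geq N\log(c\rho).
\]
Integrate over $x_1,x_2$, and use the invariance of $\mu$ and \eqref{eq.FK}.
\end{proof}

\begin{lemma}\label{lem.anosov}
If $r=\max|h'|$ satisfies $r<p-2$, then $G$ is Anosov.
\end{lemma}

\begin{proof}
Let $Q(\xi)=-\xi_0^2+(r+1)\xi_1^2+\xi_2^2$. For $\xi=(\xi_0,\xi_1,\xi_2)\neq0$ we have $DG\,\xi=(\xi_1,\xi_2,\xi_3)$ with $p\xi_1=\xi_0+h'\xi_2-\xi_3$. Put $S=\xi_0^2+r\xi_2^2+\xi_3^2$. Cauchy--Schwarz gives $p^2\xi_1^2\leq(r+2)S$. Since $r>0$ and $\xi\neq0$, it follows that $S>0$. Hence
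\[
Q(DG\,\xi)-Q(\xi)=S-(r+2)\xi_1^2\geq\Big(1-\frac{(r+2)^2}{p^2}\Big)S>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem A}

Choose $n$ such that $A=L^n$ satisfies
\begin{equation}\label{eq.n}
\lambda_s^n>0\qquad\text{and}\qquad\det(I-A)=(\lambda_{su}^n-1)(\lambda_{wu}^n-1)(1-\lambda_s^n)\geq3.
\end{equation}
Any large even $n$ will do. The characteristic polynomial of $A$ is $P(X)=X^3-qX^2+pX-1$, where $p,q$ are positive integers and $p-q=P(1)\geq3$. Write $\lambda=\lambda_{su}^n$, and note that $\lambda<q$. Let $G$ be the model map with these $p,q$ and with
\[
t=1,\qquad c=\frac{\lambda}{\lambda+1}.
\]

\paragraph{The model is Anosov.} By \eqref{eq.beta}, $0<\beta'\leq2\lambda+1$, so $-q<q-2\lambda\leq h'<q+1$. Thus $\max|h'|<q+1\leq p-2$, and Lemma \ref{lem.anosov} applies.

\paragraph{Its top exponent exceeds $\log\lambda$.} The characteristic polynomial of $M(q+t)$ is $P(X)-tX^2$. Its value at $\lambda+t$ is
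\[
t\big[(\lambda+t-\lambda_{wu}^n)(\lambda+t-\lambda_s^n)-(\lambda+t)^2\big]<0,
\]
so it has a real root larger than $\lambda+t$. Proposition \ref{pro.herman} gives
\begin{equation}\label{eq.gain}
\chi^+(G)>\log\big(c(\lambda+t)\big),
\end{equation}
and for our parameters the right side is $\log\lambda$.

\paragraph{Return to $L^n$.} Pick an integer row vector $k$ that annihilates no eigenvector of $A$; it need only avoid three planes. Since the eigenvalues are distinct, the integer matrix $\Pi$ with rows $k,kA,kA^2$ is nonsingular. By Cayley--Hamilton, $\Pi A=M(q)\Pi$. Put
\[
v=\Pi^{-1}(0,0,1)^{\mathsf T},\qquad\phi(x)=t\big(x-\beta(x)\big),\qquad f(y)=y+\phi(kAy)\,v.
\]
Since $kAv=0$, the map $f$ is a shear. Moreover
\[
\Pi f(Ay)=M(q)\Pi y+\phi(kA^2y)(0,0,1)^{\mathsf T}=G(\Pi y).
\]
So $f\circ A$ is a lift of $G$ under the finite covering $\Pi:\T^3\to\T^3$, which preserves $\mu$. It is therefore Anosov, and $\chi^+(f\circ A)=\chi^+(G)>\log\lambda_{su}^n$. \qed

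\begin{remark}\label{rem.n}
Only \eqref{eq.n} was required of $n$. Suppose that $\lambda_s>0$. The positive integer $\det(I-L)$ is the number of fixed points of $L$, so $n=1$ works if there are at least three. Every $n\geq2$ works, because $\det(I-L^n)\geq\det(I-L)\det(I+L)>4$.
\end{remark}

\begin{remark}\label{rem.gain}
One may also take $t=p-q-2$ and $c=1/3$. Then $0<\beta'\leq2$ and $t<p-2$, so again $\max|h'|<p-2$. Thus $f\circ L^n$ is Anosov and \eqref{eq.gain} holds. Since $\lambda+t=p-2-\lambda_{wu}^n-\lambda_s^n$ and $p>(\lambda_{su}\lambda_{wu})^n$, for large even $n$ we get
\[
\chi^+(f\circ L^n)>\log(\lambda_{su}\lambda_{wu})^n-\log4 .
\]
This is optimal up to the additive constant, since $\chi^+\leq h_\mu(f\circ L^n)\leq h_{top}(L^n)=\log(\lambda_{su}\lambda_{wu})^n$.
\end{remark}

\section{Proof of Theorem B}

\subsection{The map}

Write $\Lambda,\alpha_1,\alpha_2,\alpha_3$ for the $n$-th powers of $\lambda_u,\lambda_{ws},\lambda_{ms},\lambda_{ss}$; their product is $1$. Pick an integer row vector $k$ that annihilates no eigenvector of $L$, and scale the eigenvectors $v_u,v_{ws},v_{ms},v_{ss}$ so that $k$ equals $1$ on each. Set
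\[
K=2^{19},\qquad v=\frac{v_{ws}-v_{ms}}{\alpha_1-\alpha_2},\qquad f(y)=y+K\sin(ky)\,v,\qquad F=L^n\circ f.
\]
Since $kv=0$, the map $f$ is a shear.

The vectors $e_1=L^nv$ and $e_2=Kv$ span the plane $E=\langle v_{ws},v_{ms}\rangle$, and $ke_1=1$, $ke_2=0$. Declare $v_u,e_1,e_2,v_{ss}$ orthonormal. With $\theta=ky$ we have $DF(y)w=L^nw+K\cos\theta\,(kw)\,e_1$. Hence
\begin{equation}\label{eq.DF}
DF\,v_u=\Lambda v_u+K\cos\theta\,e_1,\qquad DF\,v_{ss}=\alpha_3v_{ss}+K\cos\theta\,e_1,\qquad DF|_E=KB(\theta),
\end{equation}
where, in the basis $e_1,e_2$,
\[
B(\theta)=\begin{pmatrix}\cos\theta+\sigma&1\\-\delta&0\end{pmatrix},\qquad\sigma=\frac{\alpha_1+\alpha_2}{K}<\frac14,\qquad\delta=\frac{\alpha_1\alpha_2}{K^2}<1.
\]
Note that $\norm{B}\leq2$ and $\det B=\delta$, so $\norm{B^{-1}}\leq2/\delta$.

Put $\eta=8/(\Lambda\delta)=8K^2\alpha_3$. As $n\to\infty$ we have $\eta^2/\delta=64K^6\alpha_3^2/(\alpha_1\alpha_2)\to0$. We take $n$ so large that
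\begin{equation}\label{eq.large}
\Lambda\geq10K\qquad\text{and}\qquad\eta\leq\sqrt\delta/100 .
\end{equation}

\subsection{Partial hyperbolicity}

Let $(e,\kappa)$ be $(v_u,\Lambda)$ or $(v_{ss},\alpha_3)$, and let $R:\T^4\to E$ be continuous. By \eqref{eq.DF}, the map $DF$ sends the vector field $e+R$ to $\kappa(e+R)$ exactly when
\begin{equation}\label{eq.graph}
\kappa\,R(Fy)=K\cos\theta\,e_1+KB(\theta)R(y)\qquad\text{for all }y.
\end{equation}

For $\kappa=\Lambda$, solving for $R(Fy)$ makes this a fixed point equation for a contraction of $C^0(\T^4,E)$. We obtain an invariant line field $E^u$, expanded at the rate $\Lambda$. The invariant complement $E^{cs}=E\oplus\R v_{ss}$ satisfies $\norm{DF|_{E^{cs}}}\leq4K<\Lambda/2$. So $F$ is weakly partially hyperbolic.

If $\lambda_{ws}\lambda_{ms}>\lambda_{ss}$, then $\alpha_3\norm{(KB)^{-1}}\leq2K\alpha_3/(\alpha_1\alpha_2)<1/2$ for large $n$. For $\kappa=\alpha_3$, solving \eqref{eq.graph} for $R(y)$ then gives a contraction as well. We obtain an invariant line field, contracted at the rate $\alpha_3$ and dominated by $E\oplus E^u$. So $F$ is strongly partially hyperbolic.

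\subsection{Expansion on average}

Lift $F$ to $\R^4$ and fix $y\in\R^4$. We follow the line through $y$ in the direction $v_u$, together with a unit vector field along it with values in $E$. For $s\in\R$ let $\gamma_0(s)=y+sv_u$ and $w_0(s)=e_1$, and define recursively
\begin{gather*}
\theta_j(s)=k\gamma_j(s),\qquad g_j(s)=\norm{B(\theta_j(s))w_j(s)}\in[\delta/2,2],\\
\gamma_{j+1}(\Lambda s)=F(\gamma_j(s)),\qquad w_{j+1}(\Lambda s)=\frac{B(\theta_j(s))w_j(s)}{g_j(s)}.
\end{gather*}
By the chain rule,
\begin{equation}\label{eq.sum}
\log\norm{DF^N(y+sv_u)e_1}=\sum_{j=0}^{N-1}\log\big(Kg_j(\Lambda^js)\big).
\end{equation}

\begin{lemma}\label{lem.slow}
For all $j\geq0$ we have $\frac12\leq\theta_j'\leq\frac32$ and $\norm{w_j'}\leq\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq.DF}, $\gamma_j'=v_u+R_j$ with $R_j\in E$, $R_0=0$ and $\Lambda\norm{R_{j+1}(\Lambda s)}\leq K+2K\norm{R_j(s)}$. By induction $\norm{R_j}\leq\frac12$, which gives the bounds on $\theta_j'=1+kR_j$.

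For a nonvanishing vector function $u$, the derivative of $u/\norm u$ has norm at most $\norm{u'}/\norm u$. So if $\norm{w_j'}\leq\eta$, then $\Lambda\norm{w_{j+1}'}\leq\frac2\delta\big(\frac32+2\eta\big)\leq\frac8\delta=\Lambda\eta$. Since $w_0'=0$, the second bound follows by induction.
\end{proof}

\begin{lemma}\label{lem.average}
If $\theta_j$ increases by exactly $2\pi$ over the interval $J$, then $\frac1{|J|}\int_J\log g_j\,ds\geq-18\log2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.slow}, $4\pi/3\leq|J|\leq4\pi$. Let $u=(u_1,u_2)$ be the value of $w_j$ at some point of $J$, so that $\norm{w_j-u}\leq4\pi\eta$ on $J$. Let
\[
\ell(\theta)=u_1\cos\theta+(\sigma u_1+u_2)
\]
be the first coordinate of $B(\theta)u$. From $\delta/2\leq g_j\leq2$ and \eqref{eq.large} we get, on $J$,
\[
|\ell(\theta_j)|\leq g_j+8\pi\eta\leq2\sqrt{g_j}.
\]

By Jensen's formula, the mean of $\log|a_1\cos\theta+a_0|$ over a period is $\log(|a_1|/2)$ if $|a_0|\leq|a_1|$, and $\log\frac12\big(|a_0|+\sqrt{a_0^2-a_1^2}\,\big)$ otherwise. Since $\norm u=1$ and $\sigma<\frac14$, one of the two coefficients of $\ell$ has modulus at least $\frac12$. So the mean of $\log|\ell|$ is at least $\log\frac14$.

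Finally, $\log(\ell^2/4)\leq0$, and $ds/|J|\leq3\,d\theta/2\pi$ under the substitution $\theta=\theta_j(s)$. Therefore
\[
\frac1{|J|}\int_J\log g_j\,ds\geq\frac3{2\pi}\int_0^{2\pi}\log\frac{\ell(\theta)^2}4\,d\theta\geq3\log\frac1{64}.\qedhere
\]
\end{proof}

\subsection{The exponents}

Let $I\subset\R$ be a bounded interval of positive length. Cut $\Lambda^jI$ into intervals as in Lemma \ref{lem.average} and a remainder of length at most $4\pi$. Since $\log g_j$ is bounded uniformly in $j$, the remainder is negligible as $j\to\infty$, and
\[
\liminf_{j\to\infty}\frac1{|I|}\int_I\log\big(Kg_j(\Lambda^js)\big)\,ds\geq\log K-18\log2=\log2 .
\]
Put $\chi(y)=\limsup_N\frac1N\log\norm{DF^N(y)e_1}$. The functions in this limit are uniformly bounded, so \eqref{eq.sum} and Fatou's lemma give
\[
\frac1{|I|}\int_I\chi(y+sv_u)\,ds\geq\log2\qquad\text{for every $y$ and every $I$.}
\]
By Lebesgue differentiation, $\chi\geq\log2$ almost everywhere on each line parallel to $v_u$. By Fubini's theorem, the same holds $\mu$-almost everywhere.

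By \eqref{eq.DF}, the derivative $DF$ is block triangular with diagonal blocks $\Lambda$, $\alpha_3$ and $KB$. So the exponents of $F$ are $\log\Lambda$, $\log\alpha_3<0$, and the two exponents along $E$. The latter add up to $\log(\alpha_1\alpha_2)<0$, and the larger is at least $\log2$. Thus almost every point has exactly two positive exponents, one of which is $\log\lambda_u^n$. Pesin's formula gives $h_\mu(F)\geq\log\Lambda+\log2>h_\mu(L^n)$. \qed

\begin{thebibliography}{BKRH22}

\bibitem[BC14]{BC14}
P.~Berger and P.~D. Carrasco.
Non-uniformly hyperbolic diffeomorphisms derived from the standard map.
\emph{Comm. Math. Phys.}, 329:239--262, 2014.

\bibitem[BKRH22]{BKRH22}
J.~Bochi, A.~Katok, and F.~Rodriguez Hertz.
Flexibility of Lyapunov exponents.
\emph{Ergodic Theory Dynam. Systems}, 42:554--591, 2022.

\bibitem[BP13]{BP13}
L.~Barreira and Ya.~Pesin.
\emph{Introduction to Smooth Ergodic Theory}.
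American Mathematical Society, 2013.

\bibitem[Car20]{Car20}
P.~D. Carrasco.
Random products of standard maps.
\emph{Comm. Math. Phys.}, 377:773--810, 2020.

\bibitem[COSY26]{COSY26}
P.~D. Carrasco, D.~Obata, R.~Saghin, and J.~Yang.
Expanding on average diffeomorphisms.
arXiv:2610.25559, 2026.

\bibitem[CS22]{CS22}
P.~D. Carrasco and R.~Saghin.
Extended flexibility of Lyapunov exponents for Anosov diffeomorphisms.
\emph{Trans. Amer. Math. Soc.}, 375:3411--3449, 2022. arXiv:2101.07089.

\bibitem[Her83]{Her83}
M.~R. Herman.
Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2.
\emph{Comment. Math. Helv.}, 58:453--502, 1983.

\bibitem[Lew80]{Lew80}
J.~Lewowicz.
Lyapunov functions and topological stability.
\emph{J. Differential Equations}, 38:192--209, 1980.

\bibitem[PR10]{PR10}
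E.~R. Pujals and R.~K.~W. Roeder.
Two-dimensional Blaschke products: degree growth and ergodic consequences.
\emph{Indiana Univ. Math. J.}, 59, 2010. arXiv:0809.2340.

\bibitem[PS08]{PS08}
E.~R. Pujals and M.~Shub.
Dynamics of two-dimensional Blaschke products.
\emph{Ergodic Theory Dynam. Systems}, 28:575--585, 2008.

\bibitem[SBJ17]{SBJ17}
J.~Slipantschuk, O.~F. Bandtlow, and W.~Just.
Complete spectral data for analytic Anosov maps of the torus.
\emph{Nonlinearity}, 30, 2017. arXiv:1605.02883.

\bibitem[Zha16]{Zha16}
Z.~Zhang.
Uniform positivity of the Lyapunov exponent for monotone potentials generated by the doubling map.
arXiv:1610.02137, 2016.

\end{thebibliography}
\end{document}
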